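# Infinite spin-½ chains and heavy quasiparticles in the tetrahedron-rule model of LiV₂O₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large $\gamma$ coefficient of LiV₂O₄ has been ascribed to spin-½ Heisenberg chains, which form when the V³⁺ and V⁴⁺ ions obey the tetrahedron rule. Their great length was assumed, and their coupling $J_2$ to the spin-1 ions was argued to have no effect. We let the charges reach equilibrium and include a second-neighbor repulsion $W$. For $J_2=0$ and $W>0.144J_3$, where $J_3$ is the spin-½ exchange, we prove that the spin-½ chains are infinite. There are two phases, and in both we obtain the free energy up to exponentially small terms. The chain value of $\gamma$ is then exact. We also show that $J_2$ does have an effect: it raises $\gamma$ and lowers the Sommerfeld-Wilson ratio, in a fixed proportion.

PACS numbers: 71.27.+a, 75.10.Jm, 75.40.Cx

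LiV₂O₄ is a $d$-electron metal with the thermodynamics of a heavy-fermion compound [1]. Its specific heat coefficient reaches $\gamma=0.42$ J/mol K², and its Sommerfeld-Wilson ratio is $R_W\approx1.7$. The cubic metal has no charge order, but two ordered insulators lie close by. Pressure produces order along [111] [2], and epitaxial strain produces Verwey order along [001] [3].

Dynamical mean-field calculations trace the heavy mass to a nearly localized orbital and to Hund's coupling [4,5]. Fulde, Yaresko, Zvyagin and Grin [6] started instead from the intersite repulsion. It places two V³⁺ ions (spin 1) and two V⁴⁺ ions (spin ½) on every tetrahedron [7], so that each species forms rings and chains. Keeping only long spin-½ chains, they obtained

$$\gamma_0=\frac23\frac{k_BR}{J_3},\qquad R_W=2. \tag{1}$$

Two steps in that argument are open. The first is the length of the chains. If all charge configurations have equal weight, simulations put 94% of the sites on long loops [8]. But the weights are not equal, because short rings have a lower exchange energy, and short rings are gapped. A similar selection by electron kinetic energy was studied by Jaubert *et al.* [9], who also described the stack of hexagons that appears below. The stability of hexagon singlets on this lattice was emphasized in Ref. [10]. The second step is the neglect of $J_2$. For classical spins on fixed configurations [11], simulations show chain-like behavior with a reduced exchange [12]. We know of no proof of Eq. (1) in equilibrium, and of no calculation of its correction by $J_2$.

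Our purpose is to supply both. As in Ref. [6], we impose the tetrahedron rule strictly and neglect hopping. We retain one more term of the Coulomb interaction:

$$H=\sum_t\left[J_1\,{\bf S}_t\!\cdot{\bf S}'_t+J_3\,{\bf s}_t\!\cdot{\bf s}'_t+J_2\,{\bf\Sigma}_t\!\cdot{\boldsymbol\sigma}_t\right]+W\sum_{\langle\langle ij\rangle\rangle}n(i)n(j). \tag{2}$$

Tetrahedron $t$ carries the spins 1 ${\bf S}_t,{\bf S}'_t$, with sum ${\bf\Sigma}_t$, and the spins ½ ${\bf s}_t,{\bf s}'_t$, with sum ${\boldsymbol\sigma}_t$. The $d$ count is $n(i)=1,2$, the last sum runs over second neighbors, and $J_1,J_3>0$. The partition function includes all allowed charge configurations. We take $N$ sites on a periodic cube of $\ell^3$ cells, with $\ell$ a multiple of 3, let $\ell\to\infty$, and set $k_B=1$.

The tetrahedra are the vertices of a diamond lattice, and the V ions are its edges. Call an edge black for spin 1 and white for spin ½. Label the four edge directions 1 to 4, and write $va$ for the neighbor of vertex $v$ along direction $a$. Then

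$$vaa=v,\qquad vabc=vcba. \tag{3}$$

Let $P(v)$ be the pair of black labels at $v$. An edge is *straight* if $P$ is the same at its two ends, and *bent* otherwise. Each second-neighbor pair has one common neighbor. A black edge is the common neighbor of 0 black pairs if straight and 1 if bent. For a white edge the numbers are 2 and 3. Hence the last term of (2) is $WB$ plus a constant, which we drop, where $B$ is the number of bent edges.

Two kinds of configuration will matter. In a *Verwey state* $P$ is constant, and both species form straight chains. To build a *hexagon stack*, remove the edges of one label, say 4. This leaves honeycomb (111) layers. In each layer, color black one of the three sets of disjoint hexagons that cover it. The white edges then form chains that advance through all the layers. Here there are $N/12$ black hexagons and $B=2N/3$.

Let $F_S(L)$ be the free energy of a spin-$S$ ring of length $L$, and $f_S$ that per site of the infinite chain. Our main result is the following.

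*Let $J_2=0$ and*

$$W>W_0=\left(\tfrac52+\tfrac12\sqrt{13}-6\ln2\right)J_3\approx0.144J_3. \tag{4}$$

*Then no periodic ground state contains a closed spin-½ ring. These ground states are the Verwey states for $W>W_c\approx0.0261J_1$ and the hexagon stacks for $W<W_c$. For $W\neq W_c$ there is an $\epsilon>0$ such that, at low temperature, the free energy per V ion is*

$$f=\tfrac12f_{1/2}+\min\left\{\tfrac12f_1,\ \tfrac1{12}F_1(6)+\tfrac23W\right\}+O(e^{-\epsilon/T}). \tag{5}$$

We begin the proof with a single ring. Its length is even, and its binding energy is $g_S(L)=Lf_S-F_S(L)$. This is bounded in $L$, because cutting a bond changes a free energy by a bounded amount.

It is also non-increasing, by the reflection argument of Ref. [13]. Rotate every second spin by $\pi$ about $y$. Each bond becomes $-J\sum_\alpha O^\alpha\otimes O^\alpha$, with the real matrices $O=(S^x,iS^y,S^z)$. Divide the ring into arcs of $L/2-1$ and $L/2+1$ sites. A Trotter expansion in the two connecting bonds gives $Z(L)=\sum_\nu c_\nu a_\nu b_\nu$, where $c_\nu\ge0$ and $a_\nu,b_\nu$ are real traces over the arcs. Likewise $Z(L-2)=\sum c_\nu a_\nu^2$ and $Z(L+2)=\sum c_\nu b_\nu^2$. Schwarz's inequality shows that $g_S$ is convex in $L$, and a bounded convex sequence cannot increase.

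At $T=0$ the spin-½ hexagon has energy $-(1+\sqrt{13}/2)J_3$, and the chain has $(\frac14-\ln2)J_3$ per site. Thus $g_{1/2}(6)=W_0$. Spin-1 rings of 6, 8 and 10 sites have energies $-8.6174$, $-11.3370$ and $-14.0941$, and the chain has $-1.40148$ per site, in units of $J_1$ [14]. These published values are the only numerical input. They give $g_1/J_1=0.2085$, $0.125$ and $0.079$, so that

$$g_1(8)<\tfrac23g_1(6),\qquad g_1(10)<\tfrac12g_1(6). \tag{6}$$

We define $W_c=g_1(6)/8$ at $T=0$. By continuity, (6), $g_{1/2}(6)<W$, and the sign of $8W-g_1(6)$ (when nonzero) persist at low $T$.

The free energy of a fixed configuration is $\frac N2(f_1+f_{1/2})+\Phi$, with

$$\Phi=WB-\sum_{\rm loops}g_S(L). \tag{7}$$

Loops that wind around the sample number $O(N/\ell)$, and we omit their contribution. From now on a *ring* is a loop that does not wind, and a *hexagon* is a black ring of length 6.

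The bent edges cut each loop into *blocks* of vertices joined by straight edges. Call a block odd if it has an odd number of vertices. *Every ring has at least six odd blocks, and hence at least six bent edges.*

To see this, note that the steps of a loop are vectors $(\pm1,\pm1,\pm1)$, and that each vertex reverses one component. Within a block the same component is reversed, and in adjacent blocks different ones are. Suppose that all blocks reversing $z$ are even. Then all bent edges have the same $z$ component, say $+1$. The inner edges of a $z$ block contribute $-1$ in total, and those of other blocks contribute at least 0. There are more bent edges than $z$ blocks, so the loop cannot close. Hence there is an odd $z$ block, and there must be two for the $z$ component to return to its initial value. The same holds for $x$ and $y$.

*A ring of length 8 has eight bent edges.* Indeed, a path closes only if its labels at odd positions are a permutation of those at even positions. A straight edge means a sequence $aba$, say at positions 1 to 3. Then $a$ must occur at two even positions, but only position 6 is available.

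We now come to the central step. Let $N_h$ be the number of hexagons, $B'$ the number of bent black edges outside them, and $D$ the number of odd white blocks. We claim that every configuration obeys

$$X\equiv B-8N_h\ \ge\ \tfrac23B'+\tfrac16D. \tag{8}$$

The proof is a local counting argument of the type known in graph theory as discharging.

A hexagon has the labels $abcabc$, and all its edges are bent. Call the missing label its *axis*. At each of its vertices one white edge is *axial*, carrying that label, and the other is *radial*. Take the axis to be 4. The vertices form two alternating triples. Name either triple $x_1,x_2,x_3$, with $P(x_i)=\{1,2,3\}\setminus\{i\}$, so that $x_j=x_i\,j\,i$. Put $u_i=x_i4$. By (3), the vertex $p=u_i\,i$ is the same for all $i$. We call this structure a *cap*, so each hexagon has two caps.

The axial edge $x_iu_i$ is bent exactly when $u_ip$ is black. Since $p$ has two black edges, a cap has either one or two bent axial edges. Split every bent white edge into two halves, one at each end, and let each cap take two halves:

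- A cap with two bent axial edges takes their halves at the hexagon.
- A cap with one bent axial edge, say $x_1u_1$, takes both halves of it. We call the half at $u_1$ a *far half*.

In the second case $P(p)=\{1,4\}$ and, after relabeling, $P(u_1)=\{1,3\}$. If $u_1$ lies on a hexagon, that hexagon has axis 2, and the far half is radial for it. So no half is taken twice. Call the remaining halves *spare*, and let $Q$ be their number. Then $X=B'+Q/2$, and (8) is equivalent to $D\le2B'+3Q$.

Each odd white block ends in two halves. We assign to the block either an end of one of the $B'$ edges or a spare half, using the first of four cases that applies.

(a) The block contains an end of one of the $B'$ edges. Assign that end. No other block contains it.

(b) The block ends in a spare half. Assign that half, which belongs to this block only.

(c) The block ends in a far half, at $u_1$ in the notation above. The black edge $pu_1$ is bent and (a) fails, so this edge lies on a hexagon $\eta$ of axis 2. The vertex $q=u_13$ of $\eta$ has $P(q)=\{3,4\}$. Also $P(u_2)=\{1,3\}$, since $x_2u_2$ is straight. Put $r=u_23$ and $w=q2$, so that $w=r1$ by (3). The edges $pu_2$ and $qw$ are axial edges of one cap of $\eta$, and they meet $r$ as $x_iu_i$ meet $p$.

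If $rw$ is black, both these axial edges are bent. Moreover $P(r)=P(u_2)$, so $u_2$ is not on a hexagon. The half of $pu_2$ at $u_2$ is therefore spare, and we assign it. It determines the cap of $\eta$, hence $p$ and $q$, hence the vertex $u_1$ between them.

If $rw$ is white, then $P(w)=\{3,4\}$. The vertex $y=x_12$ of the original hexagon has $P(y)=\{1,2\}$, and its radial edge leads to $y3=w4$. This edge is bent, since $4\in P(w4)$. It is not axial at $w4$, because the black loop through $w4$ and $w$ contains the label 3. So its half at $y$ is spare, and we assign it. It determines the original cap as the one whose triple omits $y$, and hence determines $u_1$.

The first kind of spare half lies off the hexagons and the second lies on one. Each spare half is thus used at most once in (c).

(d) Both ends of the block are axial halves at hexagons. Let its vertices be $v_1,\dots,v_k$, with $P=\{1,2\}$, and let it be entered along label 4. Since $k$ is odd, it is left along label 3. So $v_1$ lies on a hexagon of axis 4, and $v_k$ on one of axis 3. Let $y$ be the last of $v_1,v_3,\dots,v_k$ that lies on a hexagon of axis 4, and let $z=y34$ be the next in that list. Consider the cap with $x_1=y2$ and $x_2=y1$. By (3), $u_13=z2$ and $u_23=z1$.

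If $3\in P(u_1)$, then $P(z2)=\{2,3\}$, and the black edge from $z$ to $z2$ is bent. Since (a) fails, this edge lies on a hexagon, whose axis must be 4. That contradicts the choice of $y$. The same reasoning excludes $3\in P(u_2)$. Hence $P(u_1)=P(u_2)=P(p)=\{1,2\}$. The cap has two bent axial edges, and $u_1$ is not on a hexagon. The half at $u_1$ is therefore spare, and we assign it. It determines the cap, and hence the vertex $y$ between $x_1$ and $x_2$. So it is used at most once in (d).

Each spare half is used at most three times in all, which proves (8). The construction in (c) applies to every far half that lies on a hexagon, whatever its block. It follows that at most $2Q\le4X$ radial halves are bent.

Next we turn (8) into an energy bound. Let $N_r$ be the number of white rings, so that $D\ge6N_r$. Choose $\theta<1$ so close to 1 that $g_{1/2}(6)\le\theta W$ and

$$g_1(L)\le\frac{\theta}{12}\,g_1(6)\,b \tag{9}$$

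for every black ring with $L\ge8$ and $b$ bent edges. This is possible by (6) and the monotonicity of $g_1$, because $b=8$ for $L=8$ and $b\ge6$ always.

Put $\delta=g_1(6)-8W$. If $\delta\le0$, the black rings with $L\ge8$ gain at most $\frac23\theta WB'$, and the white rings gain at most $\frac16\theta WD$. Then (7) and (8) give

$$\Phi\ge|\delta|N_h+(1-\theta)WX. \tag{10}$$

If $\delta>0$, write $g_1(L)=(8W+\delta)\,g_1(L)/g_1(6)$. A black ring with $L\ge8$ now gains at most $\frac23\theta Wb+\delta L/8$. Let $N'=N/2-6N_h$ be the number of vertices not on hexagons. We obtain

$$\Phi\ge-\frac{\delta N}{12}+\frac{\delta N'}{24}+(1-\theta)WX. \tag{11}$$

The Verwey states attain (10) with $\Phi=0$, and the hexagon stacks attain (11) with $\Phi=-\delta N/12$. This gives the upper bound on $f$ in (5). It also shows that a periodic ground state has $X=0$, and therefore no white ring. For an arbitrary configuration at $T=0$, the same steps give

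$$\Phi-\Phi_{\min}\ge(W-W_0)N_r. \tag{12}$$

It remains to bound the entropy of the charges. For $\delta<0$, (10) gives $\Phi\ge\epsilon B$ for some $\epsilon>0$, so the ground states are Verwey states. Removing $B$ bent edges leaves at most $B+1$ connected pieces, and $P$ is constant on each. Hence

$$\sum_{\rm conf}e^{-\Phi/T}\le6\left(1+6e^{-\epsilon/T}\right)^N. \tag{13}$$

For $\delta>0$, mark every vertex except those on a hexagon whose radial edge leads to a hexagon with the same axis. The number $M$ of marked vertices is at most a constant times $X+N'$. This is already clear for vertices off the hexagons, for their neighbors, and for vertices with a bent radial edge.

In the remaining case, $x$ lies on a hexagon of axis 4 with $P(x)=\{1,2\}$, and a straight radial edge leads to $x3$, on a hexagon of axis 3. Then $P(x32)=\{2,4\}$, and the radial edge at $x32$ leads to $x321=x123$. If the radial edge at $x1$ is straight, then $3\in P(x12)$ and so $3\in P(x123)$. The radial edge at $x32$ is then bent. In either event a bent radial half lies within two steps of $x$, which proves the bound on $M$.

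Thus (11) gives $\Phi\ge-\delta N/12+\epsilon M$ for some $\epsilon>0$. At each marked vertex, specify $P$ and the axis, if there is one. This leaves 18 choices per vertex. An unmarked vertex of a known hexagon fixes the next hexagon across its radial edge. The hexagons not reached in this way fill complete (111) layers. There are $O(\ell)$ such layers, and each is fixed by one of its hexagons. Therefore

$$\sum_{\rm conf}e^{-\Phi/T}\le e^{\delta N/12T+o(N)}\left(1+18e^{-\epsilon/T}\right)^{N/2}. \tag{14}$$

A periodic ground state has $M=0$ and consists of complete layers. These must be parallel, since otherwise they would intersect, so the state is a hexagon stack. Equations (13) and (14) give the lower bound in (5) and complete the proof.

The thermodynamics now follows from known properties of chains. At small $T$ and small magnetization $m$ per spin, the free energy of the spin-½ chain with exchange $J$ is [15]

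$$\text{const}-\frac{T^2}{3J}+\frac{\pi^2}{2}Jm^2. \tag{15}$$

The spin-1 term in (5) is thermally activated. In the hexagon phase this is due to the gap of a finite ring, and in the Verwey phase to the Haldane gap [16]. Since $f$ is concave in $T$, the molar entropy divided by $T$ tends to $\gamma_0$. So the first formula in (1) holds in full equilibrium, and no weight is lost to short rings. With the charges held in a ground state, (15) also gives $R_W=2$.

We now include $J_2$ and put $K=J_2^2/J_1$. Ref. [6] found no effect of $J_2$ by setting ${\bf\Sigma}_t=0$ on two adjacent tetrahedra. But the spin they share cannot form a singlet with both of its neighbors. In fact $\langle{\bf\Sigma}_t^2\rangle=4+2e$ is greater than 1, where $e=\langle{\bf S}_t\cdot{\bf S}'_t\rangle\ge-1.437$ in the ground state of any of the rings.

We use Gaussian domination [13]. If $H_1$ describes even antiferromagnetic Heisenberg rings with exchange $J_1$ and ground-state energy $E_1$, then for real $b_t$ and each component $\alpha$

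$$H_1+\sum_tb_t\Sigma_t^\alpha\ge E_1-\sum_t\frac{b_t^2}{2J_1}. \tag{16}$$

For fixed $\alpha$ the operators $\sigma_t^\alpha$ commute, so we may take $b_t=3J_2\sigma_t^\alpha$. Average over $\alpha$ and use ${\boldsymbol\sigma}_t^2\le2$. This shows that $J_2$ lowers the energy of any configuration by at most $3KN/2$. It cannot raise the ground-state energy, because its expectation value vanishes in a product of ring singlets. With (12), every ground state therefore satisfies

$$\frac{N_r}{N}\le\frac{3K}{2(W-W_0)} \tag{17}$$

in the thermodynamic limit, for any $J_2$. Closed spin-½ rings remain dilute when $K\ll W-W_0$.

To find the effect on $\gamma$, fix any charge configuration and let $J_1\to\infty$ at fixed $K$. Each spin-1 loop has a unique singlet ground state [17]. Degenerate perturbation theory then ends at second order, since the third order is $O(K^{3/2}/J_1^{1/2})$. Using ${\boldsymbol\sigma}_t^2=\frac32+2\,{\bf s}_t\cdot{\bf s}'_t$, we find, up to a constant,

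$$H_{\rm eff}=\sum_t(J_3-\kappa_{tt}K)\,{\bf s}_t\!\cdot{\bf s}'_t-\frac K2\sum_{t\ne t'}\kappa_{tt'}\,{\boldsymbol\sigma}_t\!\cdot{\boldsymbol\sigma}_{t'}, \tag{18}$$

where $\kappa_{tt'}=2J_1\langle\Sigma_t^z(H_1-E_1)^{-1}\Sigma_{t'}^z\rangle$. This vanishes unless $t$ and $t'$ lie on the same spin-1 loop. The total spin of that loop annihilates the singlet, so $\sum_{t'}\kappa_{tt'}=0$.

Expanding (16) to second order gives $\kappa_{tt}\le1$. For a lower bound, let $\mu_j=\langle\Sigma_t^z(H_1-E_1)^j\Sigma_t^z\rangle$. Then $\mu_0=(4+2e)/3$. Only the two bonds adjacent to $t$ fail to commute with $\Sigma_t^z$, and the double commutator gives $\mu_1=\frac23|e|J_1$. Schwarz's inequality $\mu_{-1}\ge\mu_0^2/\mu_1$ yields

$$\frac{(4+2e)^2}{3|e|}\le\kappa_{tt}\le1. \tag{19}$$

The left side exceeds 0.29 for every ring and is 0.34 for the infinite chain. Hence $J_2$ weakens every spin-½ bond, whether the charges are ordered or not.

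In both ground-state phases $\kappa_{tt}=\kappa$ is uniform, and a spin-½ chain meets each spin-1 loop at most once. The last term of (18) then couples different chains only. To first order in $K$ we may replace ${\boldsymbol\sigma}_t\cdot{\boldsymbol\sigma}_{t'}$ by $4m^2$, and the sum rule turns this term into $2\kappa Km^2$ per spin ½. Adding it to (15), with $J=J_3-\kappa K$, gives

$$\gamma=\gamma_0\left(1+\frac{\kappa J_2^2}{J_1J_3}\right),\qquad R_W=2\left(1-\frac4{\pi^2}\frac{\kappa J_2^2}{J_1J_3}\right). \tag{20}$$

The relative changes obey $\Delta R_W/R_W=-(4/\pi^2)\,\Delta\gamma/\gamma$, with no free parameter. Here the expansion in $K$ is made before $T\to0$. We do not control its higher orders uniformly in $T$, and they may order or dimerize the chains at a lower temperature.

The LDA+$U$ values of Ref. [6] are $J_1=24$ meV and $J_3=3$ meV, with $J_2$ in between. They give $W_0=0.43$ meV and $W_c=0.63$ meV. Condition (4) thus requires only a very weak Coulomb tail, and both phases lie within its range.

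With the same values, the measured $\gamma$ is 2.6 times $\gamma_0$, and the measured $R_W$ is below 2. Both corrections in (20) have the required sign. The value $R_W=1.7$ corresponds to $\kappa K/J_3=0.37$, which by (19) means $J_2$ between 5 and 10 meV. It raises $\gamma$ by 37%. The remaining discrepancy is not explained at this order.

The two phases have the same ordering directions as the two insulating forms of the material. The comparison is only qualitative, since the high-pressure phase involves orbital molecules [2], which are absent from (2).

We have not settled the range $W\le W_0$, which includes the case of nearest-neighbor repulsion alone. Nor does our result describe the itinerant state studied in Refs. [4,5]. It shows that, under condition (4), the infinite chains postulated in Ref. [6] follow from the Hamiltonian, and that static charges produce them only together with charge order. If such chains exist in cubic LiV₂O₄, that order must be melted by effects outside (2), most plausibly the motion of the charges.

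---

[1] S. Kondo *et al.*, Phys. Rev. Lett. **78**, 3729 (1997).

[2] A. J. Browne, E. J. Pace, G. Garbarino and J. P. Attfield, Phys. Rev. Mater. **4**, 015002 (2020).

[3] U. Niemann *et al.*, arXiv:2206.11585.

[4] R. Arita, K. Held, A. V. Lukoyanov and V. I. Anisimov, Phys. Rev. Lett. **98**, 166402 (2007).

[5] M. Grundner *et al.*, arXiv:2409.17268; S. Backes *et al.*, arXiv:2410.08515.

[6] P. Fulde, A. N. Yaresko, A. A. Zvyagin and Y. Grin, Europhys. Lett. **54**, 779 (2001).

[7] P. W. Anderson, Phys. Rev. **102**, 1008 (1956).

[8] L. D. C. Jaubert, M. Haque and R. Moessner, Phys. Rev. Lett. **107**, 177202 (2011).

[9] L. D. C. Jaubert, S. Piatecki, M. Haque and R. Moessner, Phys. Rev. B **85**, 054425 (2012).

[10] R. Schäfer, B. Placke, O. Benton and R. Moessner, Phys. Rev. Lett. **131**, 096702 (2023).

[11] S. T. Banks and S. T. Bramwell, EPL **97**, 27005 (2012).

[12] A. Hemmatzade *et al.*, arXiv:2311.05004.

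[13] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[14] O. Golinelli, Th. Jolicœur and R. Lacaze, Phys. Rev. B **50**, 3037 (1994); S. R. White and D. A. Huse, Phys. Rev. B **48**, 3844 (1993).

[15] R. B. Griffiths, Phys. Rev. **133**, A768 (1964); M. Takahashi, Prog. Theor. Phys. **50**, 1519 (1973); I. Affleck, Phys. Rev. Lett. **56**, 746 (1986).

[16] F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983); OpenAI, *The periodic spin-one Haldane gap*, preprint, github.com/openai/math (2026).

[17] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
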